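# The one-particle spectral function of the warm dense electron gas in the thermodynamic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Recent path-integral Monte Carlo (PIMC) spectral functions of the warm dense electron gas were obtained with $N\approx10$–$20$ electrons. We show that the underlying Matsubara Green's function has a finite-size error of order $N^{-1/3}$. To all orders in the interaction, this error is removed by a closed-form, parameter-free factor, which leaves a remainder of order $N^{-1}$. At $r_s=4$, $\theta=2$ and $N=20$, the factor adds at least $0.85\,\omega_p^2$ to the variance of every spectrum. We also determine the real-frequency line shape in the limit $\beta\omega_p\to0$. At every degeneracy, the infinite gas has distinct plasmon satellites once it is dense enough. In the nondegenerate limit, by contrast, a cell shorter than $3\pi$ Debye lengths always gives a single peak at zero momentum.

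---

The uniform electron gas (UEG) is the reference system against which theories of interacting electrons are tested [1]. This includes warm dense matter, where the density parameter $r_s$ and the degeneracy parameter $\theta=T/E_F$ are both of order one. The thermodynamics of this regime is known accurately [2], but the one-particle spectral function $A(p,\omega)$ is not.

Diagrammatic predictions depend on the approximation. Fortmann's $GW_0$ calculations show plasmon satellites that merge with the main peak as the density is lowered [3]. The cumulant expansion of Kas and Rehr gives one broad, asymmetric line at high temperature [4]. Hamann, Bonitz, Vorberger and Dornheim recently computed the Matsubara Green's function by PIMC for $r_s=1,\dots,10$ [5]. They reported negligible finite-size effects, no satellites, and less damping than either $G_0W_0$ or the cumulant expansion predicts. Farid *et al.* then found that fully self-consistent $GW$ also gives a single, less damped peak, in line with those data [6].

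The diagrammatic results describe an infinite system, whereas PIMC describes a small periodic cell. For the energy per particle the difference is $O(1/N)$ [7], but charged excitations converge more slowly. In the ground state, Holzmann *et al.* derived an $N^{-1/3}$ correction to the quasiparticle weight from the long-range Jastrow factor [8]. This is the closest earlier result. We know of no counterpart for the full Green's function at finite temperature.

In this Letter, we derive that counterpart, which carries the data of Ref. [5] to the thermodynamic limit without further simulation. We then decide the satellite question in a controlled limit that needs no analytic continuation. Both derivations treat every order of the screened perturbation series; we do not address its convergence. All numbers below are evaluations of closed formulas.

**One-particle Green's function.** We use Hartree units, with $\beta=1/T$, plasma frequency $\omega_p=\sqrt{4\pi n}$ and classical Debye length $\lambda=\sqrt T/\omega_p$. For $0<\tau<\beta$,

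$$
G(p,\tau)=\langle \hat a_{\mathbf p}(\tau)\hat a^\dagger_{\mathbf p}\rangle=\int\frac{d\omega}{2\pi}\,e^{-\tau\omega}A(p,\omega)[1-f(\omega)] . \tag{1}
$$

Here $f$ is the Fermi function, and energies are measured from the chemical potential $\mu$. A subscript $L$ denotes the grand-canonical gas in a cubic cell of volume $V=L^3$, with the usual Ewald interaction and mean particle number $N=nV$. Quantities without it refer to the infinite gas at the same $n$ and $T$.

Our first result is that, for $T>0$ and every momentum of the cell,

$$
G(p,\tau)=e^{-F(\tau)}\,G_L(p,\tau)\,\bigl[1+O(N^{-1})\bigr], \tag{2}
$$

$$
F(\tau)=\frac{\xi}{\omega_p}\,\frac{\sinh(\omega_p\tau/2)\,\sinh[\omega_p(\beta-\tau)/2]}{\sinh(\beta\omega_p/2)},\qquad \xi=\frac{2.837297}{L}. \tag{3}
$$

The factor contains all terms of orders $N^{-1/3}$ and $N^{-2/3}$. It is derived in Sec. I of the Supplementary Material.

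The mechanism is as follows. Screening removes the Coulomb singularity only at zero frequency. At every other Matsubara frequency the screened interaction still diverges as $1/q^2$, and the cell misses a part of order $1/L$. Charge conservation fixes the coupling of the missing modes to an added electron, and momentum conservation fixes their frequency at $\omega_p$.

Exponents of the form (3) are familiar from the independent-boson model [9] and from the Bose-factor ansatz for impurity problems [10]. Here the factorization is asymptotically exact for mobile electrons, and its strength is set by the Madelung constant $\xi$.

| $r_s$ | $N$ | spin | $L/\lambda$ | $1-e^{-F(\beta/2)}$ | $S$ | $\Delta/\xi$ | $1-\sigma_L^2/\sigma^2$ |
|---|---|---|---|---|---|---|---|
| 10 | 20 | unpolarized | 12.5 | 19% | 0.94 | 0.03 | 22% |
| 4 | 20 | unpolarized | 7.9 | 8.3% | 0.85 | 0.07 | 33% |
| 10 | 10 | polarized | 7.9 | 16% | 1.71 | 0.07 | 34% |
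| 4 | 10 | polarized | 5.0 | 6.7% | 1.64 | 0.16 | 48% |
| 1 | 10 | polarized | 2.5 | 1.7% | 1.60 | 0.39 | 69% |

*Table I. Cells used in Ref. [5], at $\theta=2$ with the Fermi energy of the respective polarization. $S$ is defined in Eq. (5). The last two columns give the relative size of the static remainder and the missing fraction of the spectral variance. They use the weak-coupling formula (10) and are estimates at these conditions.*

Table I shows that the correction is substantial. It is nevertheless easy to overlook. It does not depend on $p$, and it vanishes at $\tau=0$ and $\tau=\beta$, so the momentum distribution $n(p)$ is unaffected. It also varies slowly with size. In the test of Ref. [5] at $r_s=1$, going from $N=10$ to $N=30$ changes $e^{-F}$ by less than 1%.

**Self-energy.** The first moment $M^{(1)}$ of $A/2\pi$ determines the static self-energy. Its variance, $\sigma^2=\int d\omega\,|\mathrm{Im}\,\Sigma(p,\omega)|/\pi$, is the total weight of the dynamic part. Both follow from the derivatives of $G$ at $\tau=0$ and $\tau=\beta$ (Sec. II). Up to $O(N^{-1})$,

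$$
M^{(1)}=M^{(1)}_L+\xi\left[\tfrac12-n(p)\right], \tag{4}
$$

$$
\sigma^2-\sigma_L^2\ \ge\ S\,\omega_p^2,\qquad S=\frac{\xi}{2\omega_p}\coth\frac{\beta\omega_p}{2}. \tag{5}
$$

The cell therefore underestimates the spectral variance at every momentum. For $r_s=4$ and $N=20$, the correction adds at least $\sqrt S\,\omega_p=5.4$ eV in quadrature to the rms width. Even the exact spectrum of the infinite gas would look too broad next to the uncorrected data. The comparisons in Refs. [5,6] are biased in favor of narrow spectra.

**Spectral function.** The factor in Eq. (2) can be continued to real frequencies in closed form. With $a=\xi/2\omega_p$ and $n_B=(e^{\beta\omega_p}-1)^{-1}$,

$$
e^{-F}=\exp\!\left[a(1+n_B)(e^{-\omega_p\tau}-1)+an_B(e^{\omega_p\tau}-1)\right]=\sum_{m\in\mathbb Z}P_m\,e^{-m\omega_p\tau}.
$$

The weights are $P_m=e^{-S+m\beta\omega_p/2}I_m\bigl(a/\sinh(\beta\omega_p/2)\bigr)$, where $I_m$ is a modified Bessel function. They obey $P_{-m}=e^{-m\beta\omega_p}P_m$. Writing $A_L^>=(1-f)A_L$ and $A_L^<=fA_L$, the spectrum of $e^{-F}G_L$ is therefore

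$$
\tilde A(p,\omega)=\sum_m P_m\left[A_L^>(p,\omega-m\omega_p)+A_L^<(p,\omega+m\omega_p)\right]. \tag{6}
$$

It is nonnegative and normalized. For $r_s=4$ and $N=20$ one has $P_0=0.49$, so half of the weight is displaced by plasmon emission or absorption.

The accuracy $O(N^{-1})$ applies to the transform (1) of Eq. (6), not to its pointwise values. To decide whether satellites are true maxima we work in real time. Let $\beta\omega_p\to0$ with $\lambda$ bounded above and $\theta$ bounded below. For the unpolarized gas,

$$
\lambda=0.78\sqrt{\theta r_s},\qquad \beta\omega_p=1.20\,\lambda\,\theta^{-3/2}.
$$

The limit thus covers both $r_s\to0$ at any fixed $\theta>0$ and $\theta\to\infty$ at any fixed $\lambda$. At fixed $\mathbf u=\mathbf p/\sqrt T$ and $s=\omega_pt$ we find (Sec. III)

$$
\int\frac{d\omega}{2\pi}e^{-i(\omega-E_p)t}A(p,\omega)=\exp\{-\lambda[\Phi(u,s)+o(1)]\}, \tag{7}
$$

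$$
\Phi(u,s)=\int\frac{d^3k}{2\pi^2k^2}\int dx\,m_k(x)\,\frac{1-\cos[(x-\mathbf k\cdot\mathbf u)s]}{(x-\mathbf k\cdot\mathbf u)^2}, \tag{8}
$$

$$
m_k(x)=\frac{1}{\pi x}\,\mathrm{Im}\,\frac{-1}{\varepsilon(k,x)},\qquad \varepsilon(k,x)=1-\left\langle\frac{1}{(x+i0-kw)^2}\right\rangle . \tag{9}
$$

Here $E_p=p^2/2-\mu+\Sigma_{\rm Fock}(p)$. The average runs over one velocity component $w$ of the ideal Fermi gas, in units of $\sqrt T$. In a cell with fixed $L/\lambda$, the $\mathbf k$ integral becomes a sum over the nonzero points of $(2\pi\lambda/L)\mathbb Z^3$.

The exponent is the classical limit of the cumulant of Ref. [4]. What Eq. (7) adds is that all other diagrams drop out. The coupling constant of the line shape is the Debye length in Bohr radii. Two consequences are proved in Secs. IV and V.

(i) *The infinite gas has distinct satellites.* Fix $u$ and $\theta>0$, or let $\theta\to\infty$. For small enough $\lambda$, $A(p,\omega)$ has local maxima near both $E_p\pm\omega_p$. The ratio of their height to the adjacent dips diverges as $\lambda\to0$.

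(ii) *A small cell cannot show them.* Let $\theta\to\infty$ with $L\le3\pi\lambda$. Then the limiting line at $p=0$ has a single peak for every $\lambda$.

The cells from which Ref. [5] reconstructs spectra at $\theta=2$ have $L\le7.9\lambda$, below the threshold $3\pi\lambda\approx9.4\lambda$. In the solvable limit, such cells give one peak even when the infinite gas has satellites of arbitrarily high contrast. A single peak in such a cell therefore does not exclude satellites.

For $\theta\to\infty$ the variance of the line (7) is known for every cell size:

$$
\sigma^2=\frac T\lambda,\qquad \sigma^2-\sigma_L^2=T(\xi-\Delta),\qquad \Delta=\frac{4\pi\lambda^2}{V}-\sum_{\mathbf R\in L\mathbb Z^3\setminus\{0\}}\frac{e^{-R/\lambda}}{R}. \tag{10}
$$

Since $S\omega_p^2\to T\xi$ in this limit, the real-time calculation independently reproduces Eq. (5) and its $O(N^{-1})$ remainder. By this measure, Eq. (2) overcorrects by less than 10% in the first three rows of Table I. In the last two rows, the term $\Delta$ should be included as described in Sec. II.

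**Summary and Outlook.** Multiplying the PIMC Green's function by $e^{-F(\tau)}$ reduces its finite-size error from $N^{-1/3}$ to $N^{-1}$, with no restriction to weak coupling. The corrected spectra have a larger variance than those of Ref. [5], by an amount comparable to $\omega_p^2$. Distinct satellites exist in the dense UEG at every degeneracy, and small cells can remove them entirely.

We have not determined the value of $\lambda$ at which the satellite maxima disappear. Whether they survive at $\theta=2$ and $r_s\ge1$, where $\lambda\gtrsim1$, remains open. Testing Refs. [4,6] against $e^{-F}G_L$ is the natural next step.

The correction also extends to homogeneous, isotropic plasmas such as hydrogen or beryllium. The derivation uses a property special to the UEG only to evaluate the long-wavelength dielectric function, so Eq. (14) below holds with the $\varepsilon_\nu$ of the material. Positivity and the $f$-sum rule give $1\le\varepsilon_\nu\le1+\omega_p^2/\nu^2$, with $\omega_p$ the total plasma frequency. The exponent then lies between Eq. (3) and $\xi\tau(\beta-\tau)/2\beta$. At $\tau=\beta/2$ these bounds differ by about 2% for $\beta\omega_p=1$.

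## Supplementary Material

### I. Finite-size correction to all orders

We combine a gauge transformation known from the theory of quantum dots [11] with the finite-volume power counting developed for Goldstone bosons [12].

*Expansion.* With $v_q=4\pi/q^2$ and a common ultraviolet cutoff understood, the Ewald interaction is

$$
\hat H_{\rm int}=\frac1{2V}\sum_{\mathbf q\ne0}v_q\,\hat\rho_{\mathbf q}\hat\rho_{-\mathbf q}-\frac{\hat N}{2}\int\frac{d^3q}{(2\pi)^3}v_q ,\qquad 
\left[\frac1V\sum_{\mathbf q\neq0}-\int\frac{d^3q}{(2\pi)^3}\right]v_q=-\xi . \tag{11}
$$

It includes the Madelung energy $-\xi\hat N/2$. Omitting that term only redefines $\mu$ and leaves $G_L$ at given density unchanged.

We decouple the first term with a field $i\phi(\mathbf r,\tau)$ and sum the two-vertex fermion loops into the RPA interaction $W_0$. A diagram for $G_L$ then consists of one open fermion line, closed loops with at least three vertices, and $W_0$ lines. Lines forced to carry $\mathbf q=0$ are absent, both in the cell and in its limit. The size $L$ enters only through the momentum sums.

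At $T>0$ the fermion propagators and the static interaction $W_0(q,0)$ are smooth in momentum. At a bosonic Matsubara frequency $\nu\neq0$, $W_0$ is a multiple of $1/q^2$ plus a smooth function. By Poisson summation, the sum of a smooth function differs from its integral by less than any power of $1/L$. Power corrections therefore have two sources:

- The omitted $\mathbf q=0$ term of a smooth interaction factor, which costs $1/V$.
- Regions in which some lines with $\nu\ne0$ carry momenta of order $1/L$. We call these lines soft.

We treat the second source by the expansion by regions [12,13]. Cutting the soft lines splits a diagram into one open block, which contains the external operators, and some closed blocks. Each block is evaluated in the infinite system and Taylor expanded in the soft momenta. The region with no soft line gives $G$.

*Charge conservation.* The soft field $\phi_s$ has no static component. Hence $\phi_s=\partial_\tau\vartheta$, with $\vartheta$ periodic in $\tau$ and of zero time average. The substitution $\psi=e^{-i\vartheta}\psi'$ replaces $\phi_s$ by the vector potential $\nabla\vartheta$. For any remaining field $\phi$, the free-fermion determinant $D$ and propagator $g$ obey

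$$
D[\phi+\phi_s]=D[\phi;\nabla\vartheta],\qquad g[\phi+\phi_s]=e^{-i[\vartheta(\mathbf r,\tau)-\vartheta(0,0)]}\,g[\phi;\nabla\vartheta]. \tag{12}
$$

These identities hold for each $\phi$, so they hold for the sum of diagrams of each order. Every leg of a closed block thus carries a factor of its own momentum. At zero soft momenta, the open blocks are generated by $e^{-i[\vartheta(\tau)-\vartheta(0)]}G(p,\tau)$.

*Momentum conservation.* The leading term of the irreducible two-leg closed block is the response to a uniform vector potential $\mathbf b(\tau)$. This potential enters as $-\mathbf b\cdot\hat{\mathbf P}+\hat Nb^2/2$. The total momentum $\hat{\mathbf P}$ is conserved and $\int_0^\beta\mathbf b\,d\tau=0$, so only the second term contributes. It adds $n(\nabla\vartheta)^2/2$ to the bare action density $(\nabla\phi_s)^2/8\pi$, with $n$ the exact density. Summing these insertions gives the soft propagator

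$$
\frac{4\pi}{q^2\varepsilon_\nu},\qquad \varepsilon_\nu=1+\frac{\omega_p^2}{\nu^2}.
$$

*Power counting.* Consider a region with $I$ soft lines, $E$ legs on the open block, and $B$ closed blocks with $m_1,\dots,m_B$ legs. Let $j\ge0$ count the momentum factors beyond those required by Eq. (12).

There are $I-B$ independent soft momenta, each contributing $L^{-3}$. Each line contributes $L^2$, and each momentum factor $L^{-1}$. Using $2I=E+\sum_b m_b$, the region scales as $L^{-d}$ with

$$
d=3(I-B)-2I+\sum_bm_b+j=\frac E2+\frac32\sum_b(m_b-2)+j . \tag{13}
$$

A block with one leg would force $\mathbf q=0$, so $E\ge2$ and $m_b\ge2$. Hence $d>0$ in every region, and the infinite-volume diagrams are infrared finite. The leading two-leg blocks are already contained in $\varepsilon_\nu$. Terms with $\sum_bm_b+j$ odd cancel when all soft momenta are reversed. Three cases remain.

- Some $m_b\ge3$. The integer $d$ is then at least 3. Equality requires $E=3$, a single three-leg block and $j=0$, which is an odd term. So $d\ge4$.
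- No $m_b\ge3$, and $j>0$. Then $j\ge2$ and $d\ge3$. The case $d=3$ is a single lattice sum and produces no logarithm.
- No $m_b\ge3$, and $j=0$. Then $d=E/2$.

Only the last case can exceed $O(L^{-3})$.

*Exponentiation.* In that case every soft line has both ends on the open block, taken at zero momentum. By Eq. (11), each line contributes $-\xi/\varepsilon_\nu$. The sum over all pairings is the Gaussian average of $e^{-i[\vartheta(\tau)-\vartheta(0)]}$ with this propagator. Since $|\int_0^\tau e^{i\nu\tau'}d\tau'|^2=2(1-\cos\nu\tau)/\nu^2$,

$$
G_L=e^{F}G+O(L^{-3}),\qquad F(\tau)=\xi\,T\sum_{\nu\ne0}\frac{1-\cos\nu\tau}{\nu^2\varepsilon_\nu}. \tag{14}
$$

Equation (3) follows from

$$
T\sum_\nu\frac{\cos\nu\tau}{\nu^2+\omega_p^2}=\frac{\cosh[\omega_p(\beta/2-\tau)]}{2\omega_p\sinh(\beta\omega_p/2)} .
$$

This comparison was made at equal $\mu$. Because $F(\beta)=0$, the two densities differ only by $O(1/V)$. Readjusting $\mu$ therefore affects only the remainder, which establishes Eq. (2).

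### II. Frequency moments and the remainder

Equation (1) gives $M^{(\alpha)}=(-1)^\alpha[\partial_\tau^\alpha G(0)+\partial_\tau^\alpha G(\beta)]$. From Eq. (3), $F'(0)=-F'(\beta)=\xi/2$ and $F''(0)=F''(\beta)=-S\omega_p^2$. Let $\langle\cdot\rangle_L$ be the average with weight $A_L/2\pi$, so that $\langle f\rangle_L=n(p)$. Differentiating $e^{-F}G_L$ yields

$$
M^{(1)}=M_L^{(1)}+\tfrac\xi2\langle1-2f\rangle_L,\qquad 
M^{(2)}=M_L^{(2)}+\xi\langle\omega(1-2f)\rangle_L+\tfrac{\xi^2}4+S\omega_p^2 .
$$

The first relation is Eq. (4). Together they give

$$
\sigma^2-\sigma_L^2=S\omega_p^2+\xi^2n(p)[1-n(p)]+2\xi\left[\langle\omega\rangle_L\langle f\rangle_L-\langle\omega f\rangle_L\right].
$$

The last bracket is nonnegative because $f$ is decreasing. This proves Eq. (5).

Equation (4) can be checked against the exact commutator sum rule

$$
M_L^{(1)}=\frac{p^2}{2}-\mu-\frac\xi2-\frac1V\sum_{\mathbf q\ne0}v_q\,n(\mathbf p+\mathbf q).
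$$

Applying Eq. (11) to the last term gives the same shift. In addition, formally setting $T=0$ gives $P_0=e^{-\xi/2\omega_p}$. This is the correction of Ref. [8], except that the lattice constant $2.837$ replaces the value $2.44$ obtained there by integrating over the central cube of reciprocal space.

At order $1/V$, the remainder comes from the terms with $j=2$ and from one static line. On dimensional grounds, we estimate the former to be smaller than $F$ by a factor of order $\beta/L^2$, which is $0.014$ for the cells of Table I.

The static part is explicit. By Poisson summation, the sum of $W(q,0)$ over $\mathbf q\neq0$ falls short of its integral by

$$
\Delta=\frac{W(q\to0,0)}{V}-\sum_{\mathbf R\ne0}W(\mathbf R,0).
$$

For Debye screening this is the $\Delta$ of Eq. (10). A uniform static field shifts $\mu$ by $-i\phi$, so $G_L$ gains the term $\tfrac12T\Delta\,\partial_\mu^2G$. This is an ensemble correction of the type found in Ref. [14].

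For a weakly coupled nondegenerate gas, $G\propto e^{\mu\tau}$. After the density is restored, the static term amounts to

$$
F(\tau)\ \to\ F(\tau)-\Delta\,\frac{\tau(\beta-\tau)}{2\beta}.
$$

For $\beta\omega_p\to0$, the variance correction then becomes $T(\xi-\Delta)$, in agreement with Eq. (10).

### III. Line shape for $\beta\omega_p\to0$

Put $\delta=\beta\omega_p$, so that $T^{-1/2}=\lambda\delta$ and $4\pi n\lambda^3=1/(\lambda\delta^2)$. We compute $\langle\{\hat a_{\mathbf p}(t),\hat a_{\mathbf p}^\dagger\}\rangle$ on the Keldysh contour. Let $\phi_c$ and $\phi_q$ be the mean and the difference of the fields on its two branches. We fix $Q\gg1$ and treat the ranges $q\lambda<Q$ and $q\lambda>Q$ separately.

*Long wavelengths.* Measure lengths in $\lambda$, times in $1/\omega_p$, $\phi_c$ in $\sqrt{T/\lambda}$, and $\phi_q$ in $\delta\sqrt{T/\lambda}$. The quadratic action is then of order one. The other elements scale as follows.

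- On the open line, a vertex contributes $\phi/\omega_p$. This is $\sqrt\lambda$ for $\phi_c$ and $\delta\sqrt\lambda$ for $\phi_q$.
- The recoil energy is $q^2/2=(k^2\delta/2)\,\omega_p$, where $k=q\lambda$.
- A closed loop, summed over the orderings of its vertices, is proportional to $n\lambda^3$. The field $\phi_q$ enters as a phase along classical trajectories, of size $\phi_q/\omega_p=\delta\sqrt\lambda$. The field $\phi_c$ enters only through its force in the Vlasov equation, of size $\phi_c/T=\delta\sqrt\lambda$. A loop with $m$ vertices is therefore of order $(\delta\sqrt\lambda)^{m-2}$.

Every interaction diagram has at least two vertices on the open line and so carries a factor $\lambda$. A $\phi_q$ vertex on that line, a recoil correction, or a loop with $m\ge3$ costs at least one further power of $\delta$.

What survives is an electron on a straight path in a Gaussian field $\phi_c$, as in the Bloch–Nordsieck treatment of hot gauge plasmas [15]. The fluctuation–dissipation theorem gives the spectrum of this field as $v_q(2T/\omega)\,\mathrm{Im}(-1/\varepsilon)$, with $\varepsilon$ from Eq. (9). Hence

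$$
\left\langle e^{-i\int_0^t\phi_c(\mathbf pt',t')dt'}\right\rangle
=\exp\left[-T\int\frac{d^3q}{(2\pi)^3}v_q\int\frac{d\omega}{\pi\omega}\,\mathrm{Im}\frac{-1}{\varepsilon}\;\frac{1-\cos\Omega t}{\Omega^2}\right],
$$

where $\Omega=\omega-\mathbf q\cdot\mathbf p$. In scaled variables the prefactor is $T/(\lambda\omega_p^2)=\lambda$. The exponent is $-\lambda\Phi$, restricted to $k<Q$.

*Short wavelengths.* For $q\lambda>Q$ the interaction is essentially unscreened, and its Born parameter $T^{-1/2}$ tends to zero. The first order is the Fock shift, which is kept in $E_p$.

The second order describes binary collisions. Their Rutherford rate is $O\bigl(n\lambda^2/(\sqrt T\,Q^2)\bigr)$, and the associated level shift is $O\bigl(n\lambda/(TQ)\bigr)$. Over a time of order $1/\omega_p$, these change the exponent by $O(\lambda/Q^2)$ and $O(\lambda\delta/Q)$. Higher Born terms carry further powers of $T^{-1/2}$. Inside closed loops, exchange and collisions give relative corrections of order $\delta^2$ and $\lambda\delta^2$, up to logarithms.

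Taking $\delta\to0$ and then $Q\to\infty$ gives Eq. (7).

*Variance.* For a Maxwell distribution, $\int m_k\,dx=1-1/\varepsilon(k,0)=1/(1+k^2)$. The variance of the line in the cell is therefore

$$
\sigma_L^2=\frac TV\sum_{\mathbf q\neq0}\left[\frac{4\pi}{q^2}-\frac{4\pi}{q^2+\lambda^{-2}}\right].
$$

Equation (11) for the first term and Poisson summation for the second give $\sigma_L^2=T(1/\lambda-\xi+\Delta)$. This is Eq. (10).

### IV. Existence of satellites in the infinite system

Let $\gamma(dy)$ be the image of the measure $m_k(x)\,dx\,d^3k/(2\pi^2k^2)$ under $y=x-\mathbf k\cdot\mathbf u$. It is positive, even and finite, and

$$
\Phi(u,s)=\int\gamma(dy)\,\frac{1-\cos ys}{y^2}.
$$

We first show that $\gamma$ is concentrated at $y=1$. The dispersion relation reads $1/\varepsilon-1=\int dx'\,x'm_k(x')/(x+i0-x')$. Expanding it and Eq. (9) at large $x$ gives

$$
\int x^2m_k\,dx=1,\quad \int x^4m_k\,dx=1+3k^2\langle w^2\rangle,\quad \int x^6m_k\,dx=1+6k^2\langle w^2\rangle+5k^4\langle w^4\rangle .
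$$

So $x^2m_k$ is an even probability density under which $(x^2-1)^2$ has mean $5k^4\langle w^4\rangle$.

Put $c^2=10\langle w^4\rangle$. Since $\bigl||x|-1\bigr|\le|x^2-1|$, Chebyshev's inequality places probability at least $1/4$ in $|x-1|\le ck^2$. If $ck^2\le1$, then $x\le2$ on this interval, and $m_k$ has mass at least $1/16$ there.

For small $\eta$, keep only the wave vectors with $ck^2\le\eta/2$ and $|\mathbf k\cdot\mathbf u|\le\eta/2$. This gives

$$
\gamma([1-\eta,1+\eta])\ \ge\ \frac1{8\pi}\int_0^{\sqrt{\eta/2c}}dk\,\min\left(1,\frac{\eta}{2ku}\right). \tag{15}
$$

The right side is of order $\sqrt\eta$ for $u=0$ and of order $\eta\ln(1/\eta)$ for $u>0$. In both cases, the mean density of $\gamma$ on this interval diverges as $\eta\to0$.

We now pass to the full spectrum. Let $\rho$ be the distribution of $y=(\omega-E_p)/\omega_p$ under $A\,d\omega/2\pi$, and $\hat\rho$ its Fourier transform. With $\theta$ bounded below, $\lambda\to0$ implies $\delta\to0$. Equation (7) then gives $[1-\hat\rho(s)]/\lambda\to\Phi(u,s)$ for every $s$. By the convergence theorem for canonical measures [16], this implies that $y^2\rho(dy)/\lambda\to\gamma(dy)$ on every bounded interval whose end points carry no mass.

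Fix any small $b>0$. The mean density of $\rho/\lambda$ stays bounded on $[1-b,1-b/2]$ and on $[1+b/2,1+b]$. By Eq. (15), its mean density on $[1-\eta,1+\eta]$ exceeds any given bound if first $\eta$ and then $\lambda$ is chosen small enough. Hence $A$ has a local maximum in $|y-1|<b$, and its ratio to the minima on either side diverges. The same argument applies at $y=-1$. This proves (i).

### V. Absence of satellites in small cells

For a Maxwell distribution, $\varepsilon=1+[U(z)+iJ(z)]/k^2$ with $z=x/k$ and

$$
U=1-ze^{-z^2/2}\int_0^ze^{y^2/2}dy,\qquad J=\sqrt{\frac\pi2}\,z\,e^{-z^2/2}.
$$

The definition gives $U\ge1-z^2$. Moreover, $U$ is the derivative of Dawson's integral at $z/\sqrt2$, so $U>-0.285$ everywhere and $U<0$ for $z>1.31$ [17].

If $L\le3\pi\lambda$, all modes of the cell have $k^2\ge4/9$. We claim that $m_k(x)/x^2$ then decreases for $x>0$.

Put $Y=k^2+U>0.15$. Up to a positive constant, $m_k/x^2$ equals $1/h$, where $h=z^2e^{z^2/2}(Y^2+J^2)$. Using $zU'=(1-z^2)U-1$ and $zJ'=(1-z^2)J$, we find that $h'$ has the sign of

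$$
K=(4-z^2)(Y^2+J^2)-2YC,\qquad C=1+k^2(1-z^2).
$$

Three cases cover all $z>0$ and show that $K\ge0$.

1. Suppose $z^2\le3/4$, or $z^2\le1$ and $k^2\ge2/3$. From $U\ge1-z^2$,
$$(4-z^2)Y-2C\ \ge\ 2-5z^2+z^4+k^2(2+z^2).$$
The right side increases with $k^2$. For $k^2=4/9$ it decreases in $z^2$ and is still positive at $z^2=3/4$. For $k^2=2/3$ it equals $(1-z^2)(10/3-z^2)\ge0$.

2. Suppose $3/4\le z^2\le1$ and $k^2\le2/3$, or $1\le z^2\le4$. Since $Y^2+J^2\ge2YJ$, it suffices to show $(4-z^2)J\ge C$. In the first range, $C\le7/6$ and $J>0.74$. In the second, $C\le(4-z^2)/3$ and $J\ge J(2)>1/3$.

3. Suppose $z^2\ge4$. Then $Y<k^2$, and therefore
$$K\ \ge\ Y\,[k^2(z^2+2)-2]-\tfrac\pi2z^2(z^2-4)e^{-z^2}.$$
The first term exceeds $0.15\times2/3=0.1$. The subtracted term is largest at $z^2=3+\sqrt5$, where it is below $0.055$.

This proves the claim. At $p=0$, the Fourier transform of the line is consequently $\exp[-\int dx\,\kappa(x)(1-\cos xs)]$, where

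$$
\kappa(x)=\frac{4\pi\lambda^4}{V}\sum_{\mathbf k\ne0}\frac{m_k(x)}{k^2x^2}
$$

is even and decreasing in $|x|$.

The last step is the argument of Wintner and Medgyessy [18]. Replace $\kappa$ by the integrable function $\min(\kappa,M)$ and expand the exponential. The result is a positive mixture of a point mass at zero and convolution powers of a symmetric unimodal density. By Wintner's theorem, convolutions of symmetric unimodal distributions are symmetric and unimodal. Mixtures and the weak limit $M\to\infty$ preserve this property. The line therefore has a single peak for every $\lambda$, which proves (ii).
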